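\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfP}{\mathbf P}
\newcommand{\tH}{\widetilde{\mathbf H}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
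\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\AnV}{\mathrm{An}\mathcal V}
\newcommand{\AsV}{\mathrm{As}\mathcal V}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spr}{Spr}

\begin{document}

\title[Nilpotent orbits of distinguished modules]{The nilpotent orbits of simple modules with an invariant functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bfH$ be an algebraic subgroup of a complex reductive group $\bfG$. For spherical $\bfH$, Gourevitch and Sayag showed that the nilpotent orbit $\cO$ of a simple $\fg$-module with an $\fh$-invariant functional meets $\fh^\bot$ in half its dimension. We prove converses, without assuming sphericity.

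A Richardson orbit, and so any orbit in $\mathfrak{gl}_n$, comes from such a module if and only if it meets $\fh^\bot$. If $\bfG/\bfH$ is quasi-affine, a special orbit does so if and only if $\cO\cap\fh^\bot$ contains a conic Lagrangian. For non-special orbits this converse is false. We replace it by a Weyl group criterion which is valid for all orbits.

The modules are constructed by a generic Fourier transform along $\bfG$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The orbit method relates the $\fh$-invariant functionals on a representation to the points of its coadjoint orbit that vanish on $\fh$. For the nilpotent orbit of a simple module, a necessary condition of this kind was proved by Vogan \cite[Theorem 8.4]{Vo3} for symmetric subgroups, and by Gourevitch and Sayag \cite{GS} for spherical ones. This paper is about sufficiency. We ask which orbits actually occur.

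Let $\bfG$ be a connected complex reductive group and $\bfH\subset\bfG$ a connected algebraic subgroup, with Lie algebras $\fg$ and $\fh$. Let $\fh^\bot\subset\fg^*$ be the annihilator of $\fh$. The associated variety of a primitive ideal $I\subset\cU(\fg)$ is the closure of one nilpotent orbit $\cO(I)$. For a simple module $V$ put $\cO(V):=\cO(\Ann V)$.

For a finite-dimensional $\fh$-module $\sigma$, let $\Irr(\fg)_{(\fh,\sigma)}$ be the class of simple $\fg$-modules $V$ with $\mathrm H_0(\fh,V\otimes\sigma)\neq0$. Put
$$\Orb(\fh,\sigma):=\{\cO(V)\,:\,V\in\Irr(\fg)_{(\fh,\sigma)}\},\qquad \Orb(\fh):=\Orb(\fh,\C).$$
Thus $\Orb(\fh)$ consists of the orbits of the simple modules that have a non-zero $\fh$-invariant functional.

\begin{thm}[{\cite[Theorem A]{GS}}]\label{thm:GS}
If $\bfH$ is spherical and $\cO\in\Orb(\fh,\sigma)$, then $2\dim(\cO\cap\fh^\bot)=\dim\cO$.
\end{thm}

A \emph{conic Lagrangian} will mean a non-empty irreducible closed Lagrangian subvariety that is stable under dilations.

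\begin{introthm}[\S\S\ref{subsec:Rich},\ref{sec:PfAB}]\label{thm:A}
Let $\cO$ be a nilpotent orbit.
\begin{enumerate}[(i)]
\item Suppose that $\cO$ is Richardson. Then $\cO\in\Orb(\fh)$ if and only if $\cO\cap\fh^\bot\ne\emptyset$.
\item Suppose that $\cO$ is special and $\bfG/\bfH$ is quasi-affine. Then $\cO\in\Orb(\fh)$ if and only if $\cO\cap\fh^\bot$ contains a conic Lagrangian of $\cO$.
\end{enumerate}
\end{introthm}

Part (i) determines $\Orb(\fh)$ for every algebraic subgroup of $\mathrm{GL}_n$. Part (ii) applies to all reductive $\bfH$. For spherical $\bfH$ the variety $\cO\cap\fh^\bot$ is isotropic \cite[Theorem 3.8]{Li}. In that case (ii) says that the conclusion of Theorem \ref{thm:GS} is sufficient, even with trivial $\sigma$.

For non-special orbits the converse fails, whatever $\sigma$ is allowed (Example \ref{ex:Vogan}). To state what replaces it, let $\cB$ be the flag variety, $\ft$ the abstract Cartan algebra and $W$ the Weyl group. Let $C_w(x)\subset\cB$ be the Schubert cell of points in position $w$ relative to $x\in\cB$. For $\lambda\in\ft^*$ let $W_\lambda$ be the integral Weyl group. A primitive ideal $I$ with regular dominant infinitesimal character $\lambda$ has a Goldie rank representation $E(I)$ of $W_\lambda$, recalled in \S\ref{subsec:cells}.

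At $y\in\cB$, the weight $\lambda-\rho$ can be paired with the cocharacters of the stabilizer $\bfH_y$. Call $y$ \emph{$\lambda$-admissible} if all these pairings are integers. Call it \emph{weakly $\lambda$-admissible} if this holds for the cocharacters that are contractible as loops in $\bfH$. Consider the following condition on $\cO$, in which $\chi$ is the Euler characteristic.
\begin{itemize}
\item[$(*)$] There are a primitive ideal $I$ with regular dominant infinitesimal character $\lambda$ and $\cO(I)=\cO$, a $\lambda$-admissible point $y$, and a point $x\in\cB$, such that
$$\sum_{w\in W_\lambda}(-1)^{\ell(w)}\tr(w,E(I))\,\chi\big(\bfH y\cap C_w(x)\big)\ne0.$$
\end{itemize}

\begin{introthm}[\S\ref{sec:PfAB}]\label{thm:B}
Let $\cO$ be any nilpotent orbit.
\begin{enumerate}[(i)]
\item If $\bfG/\bfH$ is quasi-affine, then $\cO\in\Orb(\fh)$ if and only if $(*)$ holds.
\item For any $\bfH$, we have $\cO\in\Orb(\fh,\sigma)$ for some algebraic representation $\sigma$ of $\bfH$ if and only if $(*)$ holds.
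\item For any $\bfH$, we have $\cO\in\Orb(\fh,\sigma)$ for some $\sigma$ if and only if $(*)$ holds with a weakly $\lambda$-admissible $y$.
\end{enumerate}
\end{introthm}

The hypothesis in (i) cannot be dropped (Example \ref{ex:Sp4}).

For symmetric $\bfH$, the use of Weyl group representations to count Harish-Chandra modules with a given annihilator is due to Barbasch--Vogan \cite{BV2} and Casian \cite{Cas}. The link with characteristic cycles is due to Tanisaki \cite{Tan} and Rossmann \cite{Ros}. We follow their method in \S\ref{sec:Weyl}. It yields simple modules on which $\fh$ acts locally finitely, but gives no control on $\sigma$. Indeed, a simple such module with a fixed vector need not exist (Example \ref{ex:SU21}). Invariant functionals come instead from the next theorem, in which $\sigma$ is prescribed.

\begin{introthm}[\S\ref{sec:PfC}]\label{thm:C}
Let $\fh\subset\fg$ be any subalgebra, $\sigma$ a finite-dimensional $\fh$-module, $I$ a primitive ideal, and $A:=\cU(\fg)/I$. Then $I=\Ann(V^*)$ for some $V\in\Irr(\fg)_{(\fh,\sigma)}$ if and only if the $A$-module $A\otimes_{\cU(\fh)}\sigma$ is faithful. In that case $V$ can be chosen holonomic.
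\end{introthm}

The proof twists by a generic character in order to exclude unwanted composition factors. This idea is familiar from the work of Gabber--Loeser \cite{GL} and Mathieu \cite{Mat}.

The ``only if'' parts of Theorem \ref{thm:A} are cases of the following statement.

\begin{introprop}[\S\ref{sec:PfD}]\label{prop:D}
For any $\bfH$, any $\sigma$ and any $\cO\in\Orb(\fh,\sigma)$, the intersection $\cO\cap\fh^\bot$ contains a conic Lagrangian of $\cO$.
\end{introprop}

A coisotropic subvariety of $\cO\cap\fh^\bot$ can already be obtained by combining the argument of \cite{GS} with Losev's theorem \cite[Theorem 1.1]{Los}. The dimension of $\cO\cap\fh^\bot$ for Richardson orbits was studied by Aizenbud and Gourevitch \cite{AG}. For the regular orbit and symmetric pairs, existence theorems for representations over local fields are proved in \cite{Pra,GS2}. Over finite fields, \cite{MQYZ} expresses multiplicities of unipotent principal series on a class of spherical varieties through Springer theory, and \cite{Dag} gives a Weyl group condition that is necessary for distinction by a symmetric subgroup. The Weyl group representation attached to a spherical variety is also studied in \cite{KS}.

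\subsection{Questions}
Two points remain open for special orbits that are not Richardson. We do not know whether Theorem \ref{thm:A}(ii) holds when $\bfG/\bfH$ is not quasi-affine. Nor do we know whether a non-empty $\cO\cap\fh^\bot$ always contains a conic Lagrangian for such orbits.

\subsection{Structure of the paper}
In \S\ref{sec:prel} we collect facts on primitive ideals and holonomic modules. In \S\ref{sec:PfC} we prove Theorem \ref{thm:C}, remove the coefficients $\sigma$ when $\bfG/\bfH$ is quasi-affine, and treat Richardson orbits. In \S\ref{sec:PfD} we replace an $\fh$-finite module by a holonomic one with the same annihilator, which gives Proposition \ref{prop:D}. In \S\ref{sec:Weyl} we show that the annihilators of such modules are detected by the action of $W_\lambda$ on constructible functions. Theorems \ref{thm:A} and \ref{thm:B} are deduced in \S\ref{sec:PfAB}, and \S\ref{sec:ex} contains the examples.

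\section{Preliminaries on primitive ideals and holonomic modules}\label{sec:prel}

\subsection{Primitive ideals}
Write $\cU:=\cU(\fg)$. For a module $M$, let $\AnV(M)$ be the associated variety of its annihilator. If $M$ is finitely generated, let $\AsV(M)\subset\AnV(M)$ be its associated variety. We refer to \cite[\S2]{GS} and \cite{Jan} for the following facts.

Neither variety changes when $M$ is tensored with a non-zero finite-dimensional module. If $\fh$ acts locally finitely on $M$, then $\AsV(M)\subset\fh^\bot$. The Gabber--Joseph inequality states that $2\dim\AsV(M)\ge\dim\AnV(M)$. For simple $V$, the ideal $\Ann(V^*)$ is the image of $\Ann V$ under the principal anti-automorphism. It is primitive and has the same orbit.

Let $I$ be primitive and $A=\cU/I$. The ring $A$ is prime and has finite length as a bimodule. Hence it has a smallest non-zero ideal $J$, and $J^2=J$. An $A$-module is either faithful or killed by $J$. In the second case we call it \emph{small}. Small modules are closed under subquotients, extensions and direct sums. Their annihilator varieties have dimension less than $\dim\cO(I)$.

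\begin{thm}[\cite{BB2}]\label{thm:BB}
Let $M\neq0$ be a finitely generated $\fg$-module with an infinitesimal character. Then $M^*$ contains an eigenvector of some Borel subalgebra.
\end{thm}

\subsection{Holonomic modules}
Let $\mu:T^*\cB\to\fg^*$ be the moment map. Over an orbit $\cO$ of dimension $2k$, it is a fibration whose fibres have pure dimension $\dim\cB-k$. The symplectic form restricts on $\mu^{-1}(\cO)$ to the pull-back of the form of $\cO$; see \cite[Ch.~3]{CG}. Counting dimensions gives the following lemma.

\begin{lem}\label{lem:Lag}
The images under $\mu$ of the conic Lagrangians of $T^*\cB$ are exactly the closures of the conic Lagrangians of nilpotent orbits.
\end{lem}

Following \cite{Los}, call a $\fg$-module $M$ \emph{holonomic} if it is finitely generated, locally finite over the centre of $\cU$, and $\AsV(M)$ meets every nilpotent orbit in an isotropic subvariety. Such modules have finite length \cite[Theorems 1.2, 1.3]{Los}. They are stable under subquotients and under tensoring with finite-dimensional modules. The module $M$ is holonomic whenever it satisfies the first two conditions and a Borel subalgebra acts on it locally finitely. The ring $A$ is a holonomic $(\fg\times\fg)$-module. By the Gabber--Joseph inequality, for simple holonomic $M$,
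\begin{equation}\label{eq:hol}
2\dim\AsV(M)=\dim\cO(M),
\end{equation}
and the components of $\AsV(M)$ of this dimension are closures of conic Lagrangians of $\cO(M)$.

We identify $\ft$ with the reductive quotient of each Borel subalgebra so that the nilradical consists of negative roots. Let $\cL_\nu$ be the line bundle on $\cB$ with fibre character $\nu$. Let $\cD_\lambda$ be the twisted differential operators, with $\cD_\rho$ untwisted. A weight $\lambda$ is dominant if $\langle\lambda,\alpha^\vee\rangle\notin\Z_{<0}$ for all positive roots $\alpha$.

For dominant $\lambda$ the functor $\Gamma$ is exact on $\cD_\lambda$-modules, and it is an equivalence if $\lambda$ is also regular \cite{BB1}. Every simple module $M$ with infinitesimal character $\lambda$ is $\Gamma(\cM)$ for a unique simple $\cM$, and $\AsV(M)=\mu(\Ch\cM)$; cf.\ \cite{BoB}. Thus $M$ is holonomic if and only if $\cM$ is. For any $\nu$, the cohomology modules of a holonomic $\cD_\nu$-module are holonomic. We use \cite{HTT} for general facts on $\cD$-modules.

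\subsection{The family of conjugates of a module}
For a $\fg$-module $M$, let $\cW(M):=\C[\bfG]\otimes M$ be the space of regular functions $f:\bfG\to M$. It carries a $\fg$-action and a flat connection
$$(Xf)(g)=(\Ad(g)X)f(g),\qquad \nabla f=df-(dg\,g^{-1})f,$$
and these commute.

\begin{lem}\label{lem:dR}
Let $S$ be a smooth affine variety, $m:S\to\bfG$ a morphism and $\alpha$ a closed one-form on $S$. The de Rham cohomology groups of $(m^*\cW(M),\nabla+\alpha)$ are $\fg$-modules killed by $\Ann M$. They are holonomic if $M$ is.
\end{lem}
\begin{proof}
The first claim holds because two-sided ideals are $\Ad(\bfG)$-stable. For the second, the de Rham complex is an exact functor of $M$. So we may assume that $M=\Gamma(\cM)$ with $\cM$ a simple holonomic $\cD_\lambda$-module and $\lambda$ dominant. Take the external product of the connection $d+\alpha$ with $\cM$, and move it by the automorphism $(s,y)\mapsto(s,m(s)^{-1}y)$ of $S\times\cB$. The result is holonomic, and our complex consists of the global sections of its de Rham complex relative to $\cB$. Since $\Gamma$ is exact and direct images preserve holonomicity, the lemma follows.
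\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:PfC}

Fix a subalgebra $\fh$ and a finite-dimensional $\fh$-module $\sigma$. For a $\fg$-module $V$ put
$$\cE(V):=\mathrm H_0(\fh,\cW(V)\otimes\sigma).$$
The connection makes this a $\cD(\bfG)$-module. It is finitely generated if $V$ is, and it is a right exact functor of $V$. Its fibre at $1$ is $\mathrm H_0(\fh,V\otimes\sigma)$. It can be non-zero even though all its fibres vanish, as happens for a delta function. The next proposition shows that it is enough for $\cE(V)$ itself to be non-zero.

\subsection{The generic Fourier transform}

\begin{prop}\label{prop:Four}
Let $V_0$ be a simple holonomic module with $\cE(V_0)\ne0$. Then there is a holonomic $V\in\Irr(\fg)_{(\fh,\sigma)}$ with $\Ann V=\Ann V_0$.
\end{prop}

\begin{proof}
Put $\cE:=\cE(V_0)$ and $A:=\cU/\Ann V_0$.

\emph{Step 1: a transversal slice.} Let $Z$ be an irreducible component of the support of $\cE$, of codimension $n$. By Kashiwara's equivalence and generic freeness, there is a smooth point $g_0$ of the support, lying in $Z$, near which $\cE$ is the direct image of a $\cD_Z$-module that is non-zero and free over the functions on $Z$.

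The variety $Z$ is stable under the connected centre of $\bfG$, and nilpotent elements span $[\fg,\fg]$. So we can choose nilpotent $e_1,\dots,e_n$ such that
$$m:\C^n\to\bfG,\qquad m(t)=\exp(t_1e_1)\cdots\exp(t_ne_n)\,g_0,$$
is transversal to $Z$ at $t=0$. Then $0$ is an isolated point of the support of $m^*\cE$, and $m^*\cE$ is non-zero there. Hence $m^*\cE$ has a direct summand isomorphic to the delta module $\C[\nabla_1,\dots,\nabla_n]$, where $\nabla_i$ is the covariant derivative along $t_i$.

Put $\cW:=m^*\cW(V_0)=\C[t]\otimes V_0$. For $s\in\C^n$ put
$$\cW_s:=\cW\Big/\sum_i(\nabla_i-s_i)\cW.$$
By Lemma \ref{lem:dR} this is a holonomic $A$-module. Moreover,
$$\mathrm H_0(\fh,\cW_s\otimes\sigma)=m^*\cE\Big/\sum_i(\nabla_i-s_i)m^*\cE\neq0 .$$
So for every $s$, some composition factor of $\cW_s$ lies in $\Irr(\fg)_{(\fh,\sigma)}$. It remains to find $s$ such that no composition factor of $\cW_s$ is small.

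\emph{Step 2: simplicity of the family.} The matrices $\Ad(m(t))^{\pm1}$ are polynomial in $t$. Hence the operators $\Ad(m(t))X$, $t_i$, $\nabla_i$ on $\cW$ generate the same algebra as the operators $X$, $t_i$, $\partial/\partial t_i$. Since $\C[t]$ and $V_0$ are simple with scalar endomorphisms, $\cW$ is a simple module over $\cU\otimes\cD(\C^n)$. It is faithful over $A$, since its fibre at $0$ is a conjugate of $V_0$.

\emph{Step 3: generic $s$.} Choose a countable subfield $\Bbbk\subset\C$ over which $\bfG$, $V_0$, $m$, $A$ and $J$ are defined. A subscript $\Bbbk$ will denote the corresponding form. Choose $s_1,\dots,s_n$ algebraically independent over $\Bbbk$, and put $\K:=\Bbbk(s)\subset\C$. Let
$$\cN:=\K\otimes_{\Bbbk[\nabla]}\cW_\Bbbk,\qquad \nabla_i\mapsto s_i .$$
Then $\cW_s=\C\otimes_\K\cN$. In particular $\cN$ is a non-zero $\cU_\K$-module of finite length.

The non-zero elements of $\Bbbk[\nabla]$ form an Ore set in the Weyl algebra. So the $t_i$ act on $\cN$. They commute with $\cU_\Bbbk$, and $[t_i,f]=-\partial f/\partial s_i$ for $f\in\K$. By Step 2, $\cW_\Bbbk$ embeds into $\cN$, and $\cN$ is simple under the joint action of $\cU_\K$ and the $t_i$.

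Let $N\subset\cN$ be a simple $\cU_\K$-submodule, and put $N_j:=\sum_{|\beta|\le j}t^\beta N$. By the Leibniz rule, $N_j$ is a $\cU_\K$-submodule, and for $|\beta|=j$ the operator $t^\beta$ induces a $\cU_\K$-linear map $N\to N_j/N_{j-1}$. The union of the $N_j$ is stable under the $t_i$, so it is $\cN$. Therefore all composition factors of $\cN$ are isomorphic to $N$.

The ideal $J_\Bbbk$ does not kill $N$. Otherwise it would kill all $t^\beta N$, hence $\cW_\Bbbk$, contrary to Step 2. Finally, as a $\cU_\K$-module, $\cW_s$ is a direct sum of copies of $\cN$. So every non-zero subquotient of $\cW_s$ has $N$ as a $\cU_\K$-subquotient, and is not small.
\end{proof}

We now give a way to verify the hypothesis of Proposition \ref{prop:Four}.

\begin{lem}\label{lem:factor}
Let $V_1\neq 0$ be holonomic. Suppose that $V_1\otimes\sigma$ has an $\fh$-invariant functional $\xi$ that is non-zero on $V'\otimes\sigma$ for every non-zero submodule $V'\subset V_1$. Then $V_1$ has a composition factor $V_0$ with $\cE(V_0)\ne0$ and $\dim\cO(V_0)=\dim\AnV(V_1)$.
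\end{lem}
\begin{proof}
For a $\fg$-module $M$, let $\delta(M)$ be the maximum of $\dim\AnV(M')$ over the finitely generated submodules $M'$, with $\delta(0)=-\infty$. In a short exact sequence, $\delta$ of the middle term is the maximum of the other two values.

Let $\fg$ act on $\cE(V)$ through $\nabla$ and the vector fields of left translation. With this action $\cE(V)$ is a quotient of $\dim\sigma$ copies of the tensor product of $\fg$-modules $\C[\bfG]\otimes V$. Since $\C[\bfG]$ is locally finite, $\delta(\cE(V))\le\delta(V)$.

The constant functions give a $\fg$-map $V_1\to\Hom_\C(\sigma,\cE(V_1))$. It is injective, because $\xi$ factors through the fibre of $\cE(V_1)$ at $1$. Thus $\delta(\cE(V_1))\ge\delta(V_1)$. By right exactness, some composition factor $V_0$ satisfies $\delta(\cE(V_0))\ge\delta(V_1)$. This factor is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
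Put $M:=A\otimes_{\cU(\fh)}\sigma$. If $V\in\Irr(\fg)_{(\fh,\sigma)}$ and $\Ann(V^*)=I$, there is a non-zero map $M\to V^*$. Its image separates the points of the simple module $V$, so it has annihilator $I$. Hence $M$ is faithful.

Conversely, let $M$ be faithful. Then $JM$ is non-zero and finitely generated. By Theorem \ref{thm:BB} it has an eigenfunctional $f\neq0$ for some Borel subalgebra $\fb$. Choose a finite-dimensional $\mathrm{ad}(\fg)$-stable subspace $F\subset J$ with $FA=J$. The functionals $v\mapsto f(uv)$, $u\in F$, form a finite-dimensional $\fb$-stable subspace of $M^*$. They generate a holonomic submodule $V_1\subset M^*$.

Since $FJM=J^2M=JM$, the module $V_1$ does not vanish on $JM$. Therefore $\Ann(V_1)$ is exactly the image of $I$ under the principal anti-automorphism. As $\sigma$ generates $M$, the pairing $V_1\otimes\sigma\to\C$ satisfies the hypothesis of Lemma \ref{lem:factor}. The composition factor $V_0$ given by that lemma is not small, so $\Ann(V_0^*)=I$. Now apply Proposition \ref{prop:Four}.
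\end{proof}

\subsection{Removing the coefficients}
From now on $\fh$ is again the Lie algebra of $\bfH$.

\begin{cor}\label{cor:obs}
If $\bfG/\bfH$ is quasi-affine and $\sigma$ is an algebraic representation of $\bfH$, then $\Orb(\fh,\sigma)\subset\Orb(\fh)$.
\end{cor}
\begin{proof}
Let $\cO\in\Orb(\fh,\sigma)$. By Theorem \ref{thm:C}, $\cO=\cO(V)$ for a holonomic $V\in\Irr(\fg)_{(\fh,\sigma)}$. Since $\bfG/\bfH$ is quasi-affine, $\sigma$ is a quotient of the restriction of a finite-dimensional $\bfG$-module $F$ \cite{BHM}. So $V\otimes F$ has a non-zero $\fh$-invariant functional.

Let $V_1$ be the quotient of $V\otimes F$ by the largest submodule on which this functional vanishes. The simple module $V$ embeds into $V_1\otimes F^*$, hence $\AnV(V_1)=\overline\cO$. Apply Lemma \ref{lem:factor} and Proposition \ref{prop:Four} with trivial coefficients.
\end{proof}

\subsection{Richardson orbits}\label{subsec:Rich}

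\begin{prop}\label{prop:Rich}
If $\cO$ is Richardson and meets $\fh^\bot$, then $\cO\in\Orb(\fh)$.
\end{prop}
\begin{proof}
Take $x\in\cO\cap\fh^\bot$. There is a parabolic subgroup $\bfP$ with $x\in\fp^\bot$ and $\bfG\cdot\fp^\bot=\overline\cO$. Let $Z$ be the $\bfP$-orbit of the base point of $\bfG/\bfH$. Then $x$ is a conormal vector to $Z$ at that point.

Let $X\subset\bfG/\bfH$ be the complement of $\overline Z\setminus Z$. Let $\cN$ be the simple $\cD_X$-module of delta functions along $Z$. It is $\bfP$-equivariant and contains the determinant of the normal bundle of $Z$. This normal bundle is generated by the vector fields from $\fg$, so $\Gamma(X,\cN)\ne0$. Being an algebraic $\bfP$-module, $\Gamma(X,\cN)$ contains a highest weight vector. Hence it contains a simple highest weight module $V_0$, on which $\fp$ acts locally finitely.

We have $\AsV(V_0)\subset\fp^\bot$, so $\cO(V_0)\subset\overline\cO$ by \eqref{eq:hol}. On the other hand, $V_0$ generates $\cN$. So the moment map sends $\Ch\cN=T^*_ZX$ into $\AsV(V_0)$, and $x\in\AsV(V_0)$. Thus $\cO(V_0)=\cO$.

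Let $p:\bfG\to\bfG/\bfH$ be the projection. Over $p^{-1}(X)$, the inclusion of $V_0$ gives a non-zero map $\cW(V_0)\to p^*\cN$. It factors through $\cE(V_0)$ (for trivial $\sigma$), because the vector fields from $\Ad(g)\fh$ vanish at $p(g)$. So $\cE(V_0)\ne0$, and Proposition \ref{prop:Four} applies.
\end{proof}

\section{Proof of Proposition \ref{prop:D}}\label{sec:PfD}

Fix a connected finite cover $\tH$ of $\bfH$ and a character $\psi$ of $\fh$. Call an $\fh$-module or a $\fg$-module \emph{integrable} if the action $\xi\mapsto\xi-\psi(\xi)$ of $\fh$ comes from an algebraic representation of $\tH$. We will use two cases.
\begin{enumerate}[(a)]
\item $\tH=\bfH$ and $\psi=0$.
\item $\pi_1(\tH)$ is torsion-free and $\psi$ is arbitrary. By Lie's theorem, every irreducible $\sigma$ is then integrable for some $\psi$.
\end{enumerate}

\begin{prop}\label{prop:hol}
Let $I$ be primitive and $A=\cU/I$. If $A$ has a faithful integrable module, then it has one that is simple and holonomic.
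\end{prop}
\begin{proof}
For an $A$-module $N$, let $\Phi^i(N)$ be the $i$-th cohomology group in Lemma \ref{lem:dR}, for $S=\tH$, $m(h)=h^{-1}$ and $\alpha=-\psi(h^{-1}dh)$. These are Zuckerman functors, in the form given in \cite{DV}. They commute with direct sums, form long exact sequences, and vanish for $i>\dim\bfH$.

The group $\tH$ acts on the de Rham complex by left translations. By Cartan's homotopy formula for right-invariant vector fields, $\xi\in\fh$ acts on $\Phi^i(N)$ by the differential of this action plus $\psi(\xi)$. So $\Phi^i(N)$ is integrable. If $N$ itself is integrable, then $v\mapsto(h\mapsto h^{-1}v)$ embeds $N$ into $\Phi^0(N)$.

Thus there is a largest $i$ such that $\Phi^i$ takes some faithful value. Modulo small modules, $\Phi^i$ is right exact. Put $Q:=\Phi^i(A)$, an $A$-bimodule. The natural map $Q\otimes_AN\to\Phi^i(N)$ is an isomorphism for free $N$. Hence it has small kernel and cokernel for all $N$. In particular $JQ\neq0$.

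By Lemma \ref{lem:dR} for $\bfG\times\bfG$, the bimodule $Q$ is holonomic. So $JQ$ is a finitely generated $(\fg\times\fg)$-module. By Theorem \ref{thm:BB}, there are a Borel subalgebra $\fb$ and a character $\nu$ of $\fb$ such that
$$JQ\otimes_AN\neq0,\qquad\text{where } N:=A\otimes_{\cU(\fb)}\C_\nu.$$
Since $J^2=J$, the module $JQ\otimes_AN$ is not small. The kernel of its map to $Q\otimes_AN$ is a quotient of $\Tor_1^A(Q/JQ,N)$, which is small. Therefore $Q\otimes_AN$ and $\Phi^i(N)$ are faithful. Now $N$ is holonomic, hence so is $\Phi^i(N)$. One of its composition factors is faithful.
\end{proof}

\begin{cor}\label{cor:hol}
We have $\cO\in\Orb(\fh,\sigma)$ for some integrable $\sigma$ if and only if $\cO=\cO(M)$ for a simple holonomic integrable module $M$ with regular infinitesimal character.
\end{cor}
\begin{proof}
If $\sigma$ is integrable, so is $A\otimes_{\cU(\fh)}\sigma$. Thus Theorem \ref{thm:C} and Proposition \ref{prop:hol} give a simple holonomic integrable module with orbit $\cO$. Write it as $\Gamma(\cM)$, with $\cM$ a simple $\cD_\lambda$-module and $\lambda$ dominant. Then $M:=\Gamma(\cM\otimes\cL_{2\rho})$ is simple and integrable, and has regular infinitesimal character. It has the same associated variety, and hence the same orbit.

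Conversely, given $M$, take a non-zero finite-dimensional $\fh$-submodule $\sigma\subset M$. For $A=\cU/\Ann M$, the module $A\otimes_{\cU(\fh)}\sigma$ surjects onto $M$, so it is faithful. Apply Theorem \ref{thm:C}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
We may replace $\sigma$ by one of its composition factors, and so assume that it is integrable in case (b). The module $M$ of Corollary \ref{cor:hol} has $\AsV(M)\subset\fh^\bot$. By \eqref{eq:hol}, $\AsV(M)$ contains a conic Lagrangian of $\cO$.
\end{proof}

\section{Weyl group representations}\label{sec:Weyl}

Throughout this section $\lambda$ is regular and dominant. Grothendieck groups are taken over $\Q$.

\subsection{Constructible functions and Lagrangian cycles}
Let $\cF$ be the space of $\Q$-valued constructible functions on $\cB$. The group $W$ acts on it by
\begin{equation}\label{eq:act}
(wf)(x)=(-1)^{\ell(w)}\int_{C_w(x)}f\,d\chi .
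\end{equation}
This is the action of the Hecke algebra at $q=1$, twisted by the sign.

For a holonomic $\cD_\nu$-module $\cM$, let $\eu(\cM)\in\cF$ be the stalkwise Euler characteristic of its de Rham complex. This is defined by locally trivializing the twist, and is not changed by tensoring with line bundles. By Kashiwara's index theorem, $\cF$ can be identified with the span of the conic Lagrangians of $T^*\cB$ so that $\eu(\cM)$ becomes the characteristic cycle of $\cM$.

\begin{thm}[{\cite{Gin,Ros}, \cite[Theorem 9.1]{SV}}]\label{thm:Spr}
Let $S$ be a finite union of closures of conic Lagrangians of nilpotent orbits. The cycles supported in $\mu^{-1}(S)$ form a $W$-submodule of $\cF$. It coincides with $\mathrm H^{BM}_{2\dim\cB}(\mu^{-1}(S))$, equipped with the Springer action.
\end{thm}

The Springer action is normalized here so that it is the usual action on $\mathrm H_*(\cB)$. Let $\cO$ have dimension $2k$, and put $d:=\dim\cB-k$. For $x\in\cO$, the image of $\mathrm H_{2d}(\mu^{-1}(x))$ in $\mathrm H_{2d}(\cB)$ is an irreducible $W$-module that depends only on $\cO$. It is the Springer representation $\Spr(\cO)$.

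Let $\cF_k\subset\cF$ be the span of the conic Lagrangians $\Lambda$ with $\dim\mu(\Lambda)\le k$. For a conic Lagrangian $\Sigma\subset\cO$ define a linear map
$$\phi_\Sigma:\cF_k\to\Spr(\cO)\subset \mathrm H_{2d}(\cB).$$
It sends $\Lambda$ to the class of the general fibre of $\Lambda\to\overline\Sigma$ if $\mu(\Lambda)=\overline\Sigma$, and to zero otherwise.

\begin{lem}\label{lem:phi}
The space $\cF_k$ is $W$-stable and $\phi_\Sigma$ is $W$-equivariant. It is non-zero on every effective cycle in $\cF_k$ that has a component mapping onto $\overline\Sigma$.
\end{lem}
\begin{proof}
Stability follows from Theorem \ref{thm:Spr}. Take $S\supset\Sigma$ of dimension $k$, and a small ball $S^\circ\subset S$ around a general point $x\in\Sigma$. On cycles over $S$, the map $\phi_\Sigma$ is the composition
$$\mathrm H^{BM}_{2\dim\cB}(\mu^{-1}(S))\to \mathrm H^{BM}_{2\dim\cB}(\mu^{-1}(S^\circ))=\mathrm H_{2d}(\mu^{-1}(x))\to \mathrm H_{2d}(\cB).$$
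Each map is equivariant, since the Springer action comes from an action on $R\mu_*\Q$. A non-zero effective cycle in the projective variety $\cB$ has non-zero class.
\end{proof}

\subsection{Coherent continuation}
Let $K_\lambda$ be the Grothendieck group of holonomic modules with generalized infinitesimal character $\lambda$. It is also the Grothendieck group of holonomic $\cD_\lambda$-modules, so we have a map $\eu:K_\lambda\to\cF$. The coherent continuation action of $W_\lambda$ on $K_\lambda$ (see \cite[Ch.~7]{Vo2}) is given by
$$w^{-1}[\Gamma(\cM)]=[R\Gamma(\cM\otimes\cL_{w\lambda-\lambda})].$$

\begin{lem}\label{lem:eu}
The map $\eu:K_\lambda\to\cF$ is $W_\lambda$-equivariant.
\end{lem}
\begin{proof}
For a simple reflection $s$, let $Z_s\subset\cB\times\cB$ be the variety of pairs in position $s$. The intertwining functor $\mathcal I_s$ of \cite{BB2} takes $\cD_\nu$-complexes to $\cD_{s\nu}$-complexes. It pulls back along $p_2:Z_s\to\cB$, tensors with a line bundle, and pushes forward along $p_1$.

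The closure $\overline{Z_s}$ is a $\mathbb P^1$-bundle via $p_2$, and $\overline{Z_s}\setminus Z_s$ is a section of it. Near this section, the direct image to $\overline{Z_s}$ of the pull-back of $\cM$ is the external product of $\cM$ with a module $z^a\C[z^{\pm1}]$. Its Euler function is therefore $-\eu(\cM)\circ p_2$ on $Z_s$, and zero on the section. The de Rham functor commutes with the proper map $p_1:\overline{Z_s}\to\cB$. Hence $\eu(\mathcal I_s\cM)=s\eu(\cM)$.

For $w\in W_\lambda$ let $\mathcal I_w$ be the composition along a reduced expression in $W$. By \cite{BB2}, $R\Gamma\circ \mathcal I_w\cong R\Gamma$ on $\cD_\lambda$-complexes. Thus $\cM':=\mathcal I_w\cM\otimes\cL_{\lambda-w\lambda}$ has class $w[\Gamma(\cM)]$ in $K_\lambda$, and $\eu(\cM')=w\eu(\cM)$.
\end{proof}

\subsection{Cells}\label{subsec:cells}
Put $R:=\Q[W_\lambda]$. Let $\Delta$ be the Verma module of highest weight $\lambda-\rho$. For $w\in W_\lambda$ let $L_w$ be the simple module of highest weight $w\lambda-\rho$. Let $\theta_w$ be the projective functor \cite{BG} that takes $\Delta$ to the projective cover of $L_w$. It is a direct summand of tensoring with a $\bfG$-module. Define $a_w,p_w\in R$ by
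$$[L_w]=a_w[\Delta],\qquad [\theta_w\Delta]=p_w[\Delta].$$
We use the following standard facts, due to Duflo, Joseph, Bernstein--Gelfand, Barbasch--Vogan and Lusztig; see \cite{BG,BV1,Jan,Lus}.
\begin{enumerate}[(C1)]
\item Every primitive ideal with infinitesimal character $\lambda$ is some $\Ann L_w$. The functor $\theta_w$ acts on $K_\lambda$ as $p_w$. The bases $(a_w)$ and $(p_w)$ of $R$ are dual for the form in which $W_\lambda$ is orthonormal.
\item The group $W_\lambda$ is partitioned into partially ordered two-sided cells $c$. There are orthogonal central idempotents $e_c$ with sum $1$ such that the $a_w$ with $w$ in cells $c'\le c$ span $\bigoplus_{c'\le c}e_{c'}R$.
\item The cell of $w$ depends only on $\Ann L_w$. So every simple module with infinitesimal character $\lambda$ has a cell. The number $k(c):=\frac12\dim\cO(L_w)$ depends only on the cell $c$ of $w$, and $c'<c$ implies $k(c')<k(c)$.
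\item No irreducible constituent of $e_cR$ occurs in $S^j(\ft^*)$ for $j<\dim\cB-k(c)$. Exactly one occurs for $j=\dim\cB-k(c)$. It is the Goldie rank representation $E(I)$ of each ideal $I$ in the cell $c$.
\item An orbit is special if and only if it is $\cO(I)$ for some $I$ with infinitesimal character $\rho$.
\end{enumerate}

Fix $(\tH,\psi)$ as in \S\ref{sec:PfD}. Let $K'_\lambda\subset K_\lambda$ be the span of the integrable simple modules. It is stable under projective functors, hence under $R$.

\begin{lem}\label{lem:cell}
Let $M$ be a simple holonomic module with infinitesimal character $\lambda$ and cell $c$.
\begin{enumerate}[(i)]
\item If $M$ is integrable, then $a_w[M]$ is a combination of integrable simple modules killed by $\Ann L_w$.
\item We have $e_{c'}[M]=0$ unless $c'\le c$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cU_\lambda$ be the quotient of $\cU$ by the infinitesimal character $\lambda$. On $\cU_\lambda$-modules, a projective functor $\theta$ is the tensor product with the bimodule $\theta(\cU_\lambda)$, which is finitely generated and projective on the right.

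(i) By \cite{BG}, $Q\mapsto Q\otimes_{\cU_\lambda}\Delta$ is a fully faithful exact functor on Harish-Chandra $(\cU,\cU_\lambda)$-bimodules. The module $L_w$ corresponds to a bimodule $Q_w\subset\Hom_\C(\Delta,L_w)$, which is killed on the left by $\Ann L_w$. A finite projective resolution $\theta^\bullet\Delta$ of $L_w$ comes from a resolution $\theta^\bullet(\cU_\lambda)$ of $Q_w$. So the complex $\theta^\bullet M$ has class $a_w[M]$, and its cohomology is $\Tor^{\cU_\lambda}_*(Q_w,M)$. This cohomology is integrable and is killed by $\Ann L_w$.

(ii) Choose $u$ with $\Ann L_u=\Ann M$. The ideal $\bigoplus_{c'\not\le c}e_{c'}R$ is the orthogonal complement of $\bigoplus_{c'\le c}e_{c'}R$. By (C1) and (C2) it is spanned by some of the $p_w$. For these $w$ we have $p_wa_u=0$, that is, $\theta_wL_u=0$. The module $M$ is a subquotient of a product of copies of $L_u$, and $\theta_w$ is exact and commutes with products. Hence $\theta_wM=0$.
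\end{proof}

\begin{prop}\label{prop:cell}
Let $I$ be a primitive ideal with infinitesimal character $\lambda$. Let $e\in R$ be the central idempotent of $E(I)$.
\begin{enumerate}[(i)]
\item Let $M$ be simple holonomic with annihilator $I$. Let $\Sigma\subset\cO(I)$ be a conic Lagrangian contained in $\AsV(M)$. Then $v:=\phi_\Sigma(\eu M)$ is non-zero, and $ev=v$. In particular $e\eu(M)\ne0$.
\item If $eK_\lambda'\ne0$, then $I$ is the annihilator of a simple holonomic integrable module.
\end{enumerate}
\end{prop}
\begin{proof}
Let $c$ be the cell of $I$, and $d:=\dim\cB-k(c)$.

(i) Such a $\Sigma$ exists by \eqref{eq:hol}. The characteristic cycle of $M$ is effective and its image is $\AsV(M)$. So $v\ne0$ by Lemma \ref{lem:phi}. By Lemmas \ref{lem:phi}, \ref{lem:eu} and \ref{lem:cell}(ii), $v=\sum_{c'\le c}e_{c'}v$. Every constituent of $\mathrm H_{2d}(\cB)$ occurs in $S^d(\ft^*)$. By (C3) and (C4), the idempotent $\sum_{c'\le c}e_{c'}$ therefore acts on $\mathrm H_{2d}(\cB)$ as $e$.

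(ii) Write $I=\Ann L_w$. By (i), $e[L_w]\neq0$. So $ea_w\ne0$, which means that $a_w$ acts non-trivially on $E(I)$. As $E(I)$ occurs in $K'_\lambda$, we have $ea_wK'_\lambda\ne0$. By Lemma \ref{lem:cell}(i), there is an integrable simple $M$ that is killed by $I$ and has $e[M]\ne0$. By Lemma \ref{lem:cell}(ii) its cell is $\ge c$, so $\dim\cO(M)\ge\dim\cO(I)$. Hence $M$ is not small.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:PfAB}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The ``only if'' parts follow from Proposition \ref{prop:D}, and the rest of (i) is Proposition \ref{prop:Rich}.

Let $\cO$ be special, and let $\Sigma\subset\cO\cap\fh^\bot$ be a conic Lagrangian. We work in case (a) of \S\ref{sec:PfD}, with $\lambda=\rho$. By (C5) there is an ideal $I=\Ann L_w$ with $\cO(I)=\cO$. Apply Proposition \ref{prop:cell}(i) to $L_w$. It shows that the idempotent $e$ of $E(I)$ fixes a non-zero vector of the irreducible $W$-module $\Spr(\cO)$. So $e$ acts on $\Spr(\cO)$ as the identity.

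By Lemma \ref{lem:Lag}, there is a conic Lagrangian $\Lambda\subset T^*\cB$ with $\mu(\Lambda)=\overline\Sigma$. It is the conormal variety of a closed irreducible $Y\subset\cB$. Since $\mu(\Lambda)\subset\fh^\bot$, the variety $Y$ is $\bfH$-stable. The intersection cohomology $\cD$-module of $Y$ is thus $\bfH$-equivariant. Its characteristic cycle is $\Lambda$ plus conormal varieties of smaller $\bfH$-stable subvarieties. By induction on dimension, $\Lambda=\eu(\zeta)$ for some $\zeta\in K'_\rho$. Now
$$\phi_\Sigma(\eu(e\zeta))=e\,\phi_\Sigma(\Lambda)=\phi_\Sigma(\Lambda)\neq0 .$$
By Proposition \ref{prop:cell}(ii) and Corollary \ref{cor:hol}, $\cO\in\Orb(\fh,\sigma)$ for an algebraic $\sigma$. Corollary \ref{cor:obs} gives $\cO\in\Orb(\fh)$.
\end{proof}

For Theorem \ref{thm:B} we need to know which orbits in $\cB$ carry integrable modules. In the next lemma, ``admissible'' means $\lambda$-admissible in case (a) of \S\ref{sec:PfD}, and weakly $\lambda$-admissible in case (b).

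\begin{lem}\label{lem:adm}
\begin{enumerate}[(i)]
\item For $\zeta\in K'_\lambda$, the function $\eu(\zeta)$ is $\bfH$-invariant and vanishes at all points that are not admissible.
\item If $y$ is admissible, then the characteristic function $1_{\bfH y}$ lies in $\eu(K'_\lambda)$, for a suitable $\psi$ in case (b).
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\cM$ be the localization of an integrable simple module. Its pull-back under the action map $\tH\times\cB\to\cB$ is the external product of $\cM$ with the invariant rank one connection on $\tH$ given by $\psi$. Hence $\eu(\cM)$ is invariant.

View $\cM$ as a monodromic $\cD$-module on the base affine space $\widetilde\cB\to\cB$, and let $\tilde y$ lie over $y$. The cohomology sheaves of its de Rham complex are local systems along the fibre over $y$. Their monodromy along a cocharacter $\gamma$ is the scalar $\exp(\pm2\pi i\langle\lambda-\rho,\gamma\rangle)$. Their pull-backs under $h\mapsto h\tilde y$ are local systems on $\tH$, which are constant in case (a).

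A cocharacter $\gamma$ of $\tH_y$ moves $\tilde y$ along the corresponding loop in the fibre. Suppose that some stalk at $\tilde y$ is non-zero. Then $\langle\lambda-\rho,\gamma\rangle\in\Z$ for all $\gamma$ in case (a), and for all contractible $\gamma$ in case (b).

(ii) Let $T$ be the identity component of $\tH_y$. It is solvable, and $\lambda-\rho$ defines a homomorphism $\pi_1(T)\to\C$. In case (a) it has integer values. In case (b) its reduction modulo $\Z$ factors through the image of $\pi_1(T)$ in the lattice $\pi_1(\tH)$. This reduction extends to $\pi_1(\tH)$ and lifts to an element
$$\psi\in\Hom(\pi_1(\tH),\C)=X^*(\tH)\otimes\C.$$
In both cases $\lambda-\rho-\psi$ is the differential of a character of $T$. Induce this character to $\tH_y$, and form the associated homogeneous vector bundle on $Y:=\bfH y$.

Let $\fh$ act on the bundle by the differential of the $\tH$-action plus $\psi$. The stabilizer of each point then acts on the fibre by $\lambda-\rho$. So the bundle is a module over the restriction of $\cD_\lambda$ to $Y$. It has regular singularities, because $\psi$ is a linear combination of algebraic characters. Its direct image to $\cB$ has integrable holonomic cohomology. The Euler function of this direct image is a non-zero multiple of $1_Y$.
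\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (i) follows from part (ii) and Corollary \ref{cor:obs}. We prove (ii) and (iii) together, using cases (a) and (b) respectively. Let $e$ be the central idempotent of $E(I)$. By \eqref{eq:act}, the sum in $(*)$ is a non-zero multiple of $(e1_{\bfH y})(x)$.

Suppose that $e1_{\bfH y}\ne0$ for an admissible $y$. By Lemmas \ref{lem:adm}(ii) and \ref{lem:eu}, $eK'_\lambda\ne0$. Proposition \ref{prop:cell}(ii) and Corollary \ref{cor:hol} show that $\cO(I)\in\Orb(\fh,\sigma)$ for some integrable $\sigma$.

Conversely, let $\cO\in\Orb(\fh,\sigma)$. After passing to a composition factor, we may assume that $\sigma$ is integrable. Take $M$ as in Corollary \ref{cor:hol}, and put $I:=\Ann M$ and $f:=\eu(M)$. By Proposition \ref{prop:cell}(i), $(ef)(x)\ne0$ for some $x$.

By Rosenlicht's theorem, $\cB$ is a finite disjoint union of $\bfH$-stable locally closed subsets that have geometric quotients, and on each of which $f$ is constant. By Fubini's theorem for the Euler characteristic, $(ef)(x)$ is the integral over these quotients of the function $\bfH y\mapsto f(y)\,(e1_{\bfH y})(x)$. So there is a $y$ with $f(y)\ne0$ and $(e1_{\bfH y})(x)\ne0$. This $y$ is admissible by Lemma \ref{lem:adm}(i).
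\end{proof}

\section{Examples}\label{sec:ex}

\begin{exm}[Theorem \ref{thm:A}(ii) fails for non-special orbits]\label{ex:Vogan}
Let $\bfH=\mathrm{SO}_p\times\mathrm{SO}_q\subset\mathrm{SO}_{p+q}$, with $p,q\ge4$ and $p+q$ odd. The minimal orbit has dimension $2(p+q-3)$. It meets $\fh^\bot$, and the intersection is Lagrangian since $\bfH$ is symmetric. By \cite[Theorem 2.13]{Vo1}, no cover of $\mathrm{SO}_0(p,q)$ has an irreducible Harish-Chandra module of Gelfand--Kirillov dimension $p+q-3$. So by Corollary \ref{cor:hol}, the minimal orbit does not lie in $\Orb(\fh,\sigma)$ for any $\sigma$.
\end{exm}

\begin{exm}[Theorem \ref{thm:B}(i) needs its hypothesis]\label{ex:Sp4}
Let $\bfG=\mathrm{Sp}_4$, so that $\rho=(2,1)$. The simple module of highest weight $(a,b)-\rho$ has the minimal orbit exactly when $a,b\in\frac12+\Z$ and $a>|b|$. Let $\bfH$ be the kernel of the character $(1,9)$ of the standard Borel subgroup. For these modules $9a-b\in\Z$, so they are algebraic representations of $\bfH$. Thus the minimal orbit satisfies $(*)$.

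Suppose that a simple $V$ with the minimal orbit had a non-zero $\fh$-invariant functional. Then $V^*$ would contain a highest weight vector of weight $(c,9c)$ for some $c$. The simple module of this highest weight would have the minimal orbit, since it has the infinitesimal character of $V^*$ and so is infinite-dimensional. This gives $c\in\frac12+\Z$ and $2+c>|1+9c|$, which is impossible.
\end{exm}

\begin{exm}[Harish-Chandra modules do not suffice]\label{ex:SU21}
Let $\bfH=\mathrm{GL}_2\subset\mathrm{SL}_3$. The minimal orbit meets $\fh^\bot$, so it lies in $\Orb(\fh)$ by Theorem \ref{thm:A}(i). However, an irreducible spherical representation of $\mathrm{SU}(2,1)$ is either finite-dimensional or a full principal series \cite{JW}. Its orbit is then zero or regular. So no simple $(\fg,\bfH)$-module with a fixed vector has the minimal orbit. In particular, Theorem \ref{thm:A} becomes false if one asks for $V$ to be a Harish-Chandra module of a prescribed real form.
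\end{exm}

\end{document}
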